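\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\cL}{\mathcal{L}}
\numberwithin{equation}{section}

\title[Large-data stability of the Boussinesq equations]{Large-data asymptotic stability and sharp weak decay for the Boussinesq equations without thermal conduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Boussinesq equations without thermal conduction in the strip $\mathbb{R}^n\times(0,1)$, $n=1,2$. Every stationary temperature profile with positive gradient is shown to attract, in $H^{-1}$, all bounded weak solutions of finite energy. No smallness, smoothness or boundary compatibility of the data is assumed, and no-slip walls are allowed. An integrable temperature perturbation is asymptotic to a diffusion wave, and a negative Sobolev norm of it decays at the sharp rate $t^{-n/4}$ on time average. The average cannot be removed: in two dimensions, for Baire generic data, neither the temperature nor the velocity obeys any prescribed decay rate at all times.
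\end{abstract}

\maketitle

\section{Introduction}
When heat diffusion is neglected, the motion of a viscous buoyant fluid is described by the Boussinesq system
\begin{equation}\label{B}
\left\{
\begin{aligned}
&\p_t\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla p=\vartheta\be,\\
&\nabla\cdot\bu=0,\\
&\p_t\vartheta+\bu\cdot\nabla\vartheta=0.
\end{aligned}
\right.
\end{equation}
We consider it in $\Omega=\mathbb{R}^n\times(0,1)$, $n=1,2$, with coordinates $(x,y)$. The velocity $\bu=(u_h,w)$ has horizontal part $u_h$ and vertical part $w$, $p$ is the pressure, $\vartheta$ is the temperature, $\nu>0$ is the viscosity and $\be$ is the upward unit vector. Each profile $\vartheta=\Theta(y)$ gives a state of rest. The basic question is whether, and how fast, a disturbed fluid returns to this state when $\Theta'>0$.

Quantitative answers are known for small smooth disturbances. Dong and Sun \cite{DS1} treated $\Theta(y)=y$ in $\mathbb{R}\times(0,1)$ with slip walls. For data that are small in $H^m\cap W^{8,1}$ with $m$ large and satisfy compatibility conditions of high order, they proved that $\vartheta-y$ decays like $t^{-1/4}$ in $L^2$ and like $t^{-1/2}$ in $L^\infty$. The three dimensional case is in \cite{DS2}. The paper \cite{DS1} ends with three questions: no-slip walls, stability in spaces of low order, and general profiles with $\Theta'>0$. Small-data results with no-slip walls have since been obtained in a periodic channel, see \cite{DGL,P} for the Stokes-transport system and \cite[Section 1.1]{JW} for further references. Dong, Li and Sun treated the inhomogeneous Navier-Stokes equations in $\mathbb{R}^2\times(0,1)$, see the accounts in \cite{JW,JZ}. These results need several derivatives of the temperature and conditions on its boundary values.

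Much less is known outside this regime. In bounded planar domains the velocity tends to zero and weak limit points of the temperature are hydrostatic, see \cite{DWZZ,KMZ} and, for variable density, \cite{JW}. The nonlinear rates in \cite{JW} are conditional on bounds that are uniform in time. In $\mathbb{R}^2\times(0,1)$, Jiang and Zheng \cite{JZ} recently proved weak $L^2$ convergence, without a rate, for strong solutions with small energy and small initial velocity in $H^2$. To our knowledge, no unconditional rate of convergence of the temperature and no asymptotic profile have been found for large data. For the Navier-Stokes equations such a large-data theory goes back to Schonbek \cite{S} and Wiegner \cite{W}. Their method relies on the dissipation controlling the high frequencies of the energy, and this fails for \eqref{B}.

In this paper we develop a large-data theory for \eqref{B}. It answers the three questions of \cite{DS1} simultaneously in negative Sobolev norms, which measure the temperature after coarse-graining. We assume throughout that
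\begin{equation}\label{prof}
\Theta\in C^3([0,1]),\qquad N:=\Theta'>0\ \text{ on }[0,1].
\end{equation}
The perturbation $\theta=\vartheta-\Theta$ satisfies
\begin{equation}\label{P}
\left\{
\begin{aligned}
&\p_t\bu+\bu\cdot\nabla\bu-\nu\Delta\bu+\nabla q=\theta\be,\qquad \nabla\cdot\bu=0,\\
&\p_t\theta+\bu\cdot\nabla\theta=-Nw,\\
&(\bu,\theta)|_{t=0}=(\bu_0,\theta_0).
\end{aligned}
\right.
\end{equation}
On $\p\Omega$ we impose one of the conditions
\[
{\rm (D)}\quad \bu=0\quad(n=1,2),\qquad\qquad {\rm (S)}\quad w=\p_yu_h=0\quad(n=1).
\]
Condition (S) is the one used in \cite{DS1}. A \emph{finite energy solution} is a weak solution, in the sense of Section \ref{sec2}, for which
\begin{equation}\label{M}
M:=\sup_{t\ge0}\big(\|\bu\|_{L^2}+\|\theta\|_{L^2}+\|\theta\|_{L^\infty}\big)+\Big(\int_0^\infty\|\nabla\bu\|_{L^2}^2\dd t\Big)^{\frac12}<\infty.
\end{equation}
Such a solution exists for every solenoidal $\bu_0\in L^2$ and every $\theta_0\in L^2\cap L^\infty$.

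To describe the asymptotic profile, put $W=H^2_0(0,1)$ in case (D) and $W=H^2\cap H^1_0(0,1)$ in case (S). Let $\phi_j\in W$ and $\lambda_1\ge\lambda_2\ge\cdots>0$ be the complete system of solutions of
\begin{equation}\label{eig}
\nu\lambda_j\int_0^1\phi_j''\varphi''\dd y=\int_0^1N\phi_j\varphi\dd y\quad(\varphi\in W),\qquad \int_0^1N\phi_i\phi_j\dd y=\delta_{ij}.
\end{equation}
In the setting of \cite{DS1}, $\phi_j=\sqrt2\sin j\pi y$ and $\lambda_j=(\nu\pi^4j^4)^{-1}$. The \emph{diffusion wave} with masses $m=(m_j)$ is
\begin{equation}\label{wave}
\Phi(t,x,y)=N(y)\sum_{j\ge1}\frac{m_j}{(4\pi\lambda_jt)^{n/2}}\,e^{-\frac{|x|^2}{4\lambda_jt}}\,\phi_j(y).
\end{equation}
We write $\Pi_\delta$ for the projection onto horizontal frequencies $|\xi|\le\delta$, and $V'$ for the dual of the space $V$ of admissible solenoidal $H^1$ fields. Our main result is the following.

\begin{Theorem}\label{T1}
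Assume \eqref{prof}, let $s=n+4$, and let $(\bu,\theta)$ be any finite energy solution of \eqref{P} with {\rm (D)} or {\rm (S)}.

{\rm (i)} As $t\to\infty$, $\|\theta(t)\|_{H^{-1}}+\|\bu(t)\|_{V'}\to0$. If $n=1$, then also $\|\bu(t)\|_{L^2}\to0$.

\noindent Suppose in addition that $\theta_0\in L^1$.

{\rm (ii)} The limits
\begin{equation}\label{mass}
m_j=\int_\Omega\theta_0\phi_j+\lim_{T\to\infty}\int_0^T\!\!\int_\Omega\theta w\,\phi_j'
\end{equation}
exist, $\sum_j\lambda_j^{3/2}m_j^2<\infty$, and as $T\to\infty$,
\begin{equation}\label{rate}
\frac1T\int_0^T\|\theta\|_{H^{-s}}\dd t=O(T^{-\frac n4}),\qquad
\frac1T\int_0^T\|\theta-\Phi\|_{H^{-s}}\dd t=o(T^{-\frac n4}).
\end{equation}

{\rm (iii)} For each $A>0$, $\|\Pi_{A/\sqrt t}(\theta-\Phi)(t)\|_{H^{-s}}=o(t^{-n/4})$ as $t\to\infty$. If $m\ne0$, then
\[
\liminf_{t\to\infty}\,t^{\frac n4}\|\theta(t)\|_{H^{-s}}>0.
\]

{\rm (iv)} If $n=1$, then for each $\varphi\in C_c^\infty(\Omega)$,
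\[
\frac1T\int_0^T\sup_{x_0\in\mathbb{R}}\Big|\int_\Omega\theta(t,x+x_0,y)\varphi(x,y)\dd x\dd y\Big|\dd t=O(T^{-\frac12}).
\]
\end{Theorem}

\begin{Remark}
For $n=1$, (ii) and (iv) are the two rates of \cite{DS1}, now for data of any size. The proof gives $|m_1-\int_\Omega\theta_0\phi_1|\le C(\nu,\Theta,M)$. Thus, for solutions obeying the energy inequality \eqref{en}, one can arrange $m\neq0$ by adding to $\theta_0$ the function $\epsilon\phi_1\mathbf 1_{|x|<L}$, with $\epsilon L^n$ large and $\epsilon+\epsilon^2L^n$ arbitrarily small. By (iii), the rate in \eqref{rate} is attained on a dense set of data.
\end{Remark}

\begin{Remark}
A weak norm is necessary in Theorem \ref{T1}. Since $\vartheta$ is transported, $\|\theta(t)\|_{L^2}\ge\|(\vartheta_0-\Theta(1))_+\|_{L^2}$ for all $t$, where $\vartheta_0=\Theta+\theta_0$.
\end{Remark}

The time average is necessary as well, even if the temperature stays in the range of the background. Let
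\[
\mathcal X=\{\theta_0\in L^1(\Omega):\ \Theta(0)\le\Theta+\theta_0\le\Theta(1)\},
\]
which is a complete metric space for the $L^1$ distance.

\begin{Theorem}\label{T2}
Let $n=1$ and $\bu_0\in V$, and let $\omega$ be a positive function with $\omega(t)\to0$ as $t\to\infty$. For each $\theta_0\in\mathcal X$ the finite energy solution is unique. For all $\theta_0$ outside a meagre subset of $\mathcal X$,
\[
\limsup_{t\to\infty}\frac{\|\theta(t)\|_{H^{-s}}}{\omega(t)}=\limsup_{t\to\infty}\frac{\|\bu(t)\|_{L^2}}{\omega(t)}=\infty.
\]
\end{Theorem}

The masses $m_j$ record how much the fluid has mixed. For $\theta_0\in\mathcal X$ and $0<z<1$ put
\[
E(t,z)=\int_{\{(\vartheta(t)-\Theta(z))(y-z)<0\}}|\vartheta(t)-\Theta(z)|\dd x\dd y.
\]
This is the available potential energy attached to the level $z$.

\begin{Corollary}\label{C}
Let $(\bu,\theta)$ be a finite energy solution with $\theta_0\in\mathcal X$. As $t\to\infty$, $E(t,z)\dd z$ converges weakly to a measure $\mu\ge0$ on $[0,1]$, and
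\begin{equation}\label{defect}
m_j=\int_\Omega\int_{\Theta(y)}^{\vartheta_0(x,y)}\phi_j(\Theta^{-1}(\sigma))\dd\sigma\dd x\dd y-\int_{[0,1]}\phi_j'\dd\mu.
\end{equation}
Moreover, $\|\theta(t)\|_{L^2}\to0$ if and only if $\mu=0$. In that case $\Phi$ is given explicitly by the initial data.
\end{Corollary}

Let us explain the mechanism. Long waves obey $\p_tc_j+\lambda_j|\xi|^2c_j=0$ to leading order, and they are forced by the vertical heat flux $\int_\Omega\theta w\phi_j'$. Since $\theta$ need not decay in $L^2$, the energy bound places this flux only in $L^2(0,\infty)$, which does not even keep the long waves bounded. The key step is Lemma \ref{Lflux}. By testing the momentum equation with a solenoidal field built from a time average of $\bu$, we show that the flux is \emph{quadratic in the velocity}, up to a time derivative and a term with a horizontal derivative. The quadratic part is integrable in time for data of any size. No derivative of $\theta$ is estimated in $L^2$. Weighted flux identities of a related kind were used for convection at infinite Prandtl number in \cite{DOR}. Theorem \ref{T2} rests on a different observation: the temperature on a disc at an arbitrarily late time can be prescribed by changing the data on a set of the same area.

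{\bf Notation.} Function spaces are taken over $\Omega$ unless another set is indicated, and $H^{-k}$ is the dual of $H^k_0$. The horizontal gradient is $\nabla_h$, and $\widehat f(\xi,y)=\int_{\mathbb{R}^n}e^{-i\xi\cdot x}f(x,y)\dd x$. The constant implied by $\ls$ depends only on $\nu$, $\Theta$ and $M$, while those in $O(\cdot)$ and $o(\cdot)$ may depend on the solution.

\section{Preliminaries}\label{sec2}
Let $V$ consist of the divergence free fields $\bv\in H^1$ with $\bv|_{\p\Omega}=0$ in case (D) and $\bv\cdot\be|_{\p\Omega}=0$ in case (S). Let $H$ be its closure in $L^2$. For $\bv\in V$ we have $\nabla_h\cdot\int_0^1v_h\dd y=0$, so $\int_0^1v_h\dd y=0$ when $n=1$. In both cases, therefore,
\begin{equation}\label{poin}
\|\bv\|_{L^2}+\|\bv\|_{L^4}\ls\|\nabla\bv\|_{L^2},\qquad \bv\in V.
\end{equation}

A finite energy solution is a pair $(\bu,\theta)$, weakly continuous from $[0,\infty)$ to $H\times L^2$, with $\bu\in L^2(0,\infty;V)$, which takes the initial data and satisfies \eqref{M} and
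\begin{align}
\frac{\rm d}{{\rm d}t}\int_\Omega\bu\cdot\bv+\int_\Omega(\nu\nabla\bu-\bu\otimes\bu):\nabla\bv&=\int_\Omega\theta\,\bv\cdot\be,&&\bv\in V,\label{w1}\\
\frac{\rm d}{{\rm d}t}\int_\Omega\theta\varphi+\int_\Omega Nw\varphi&=\int_\Omega\theta\,\bu\cdot\nabla\varphi,&&\varphi\in H^1.\label{w2}
\end{align}
It follows that $\p_t\bu\in L^1_{loc}([0,\infty);V')$ and
\begin{equation}\label{tht}
\|\p_t\theta\|_{(H^1)'}\ls\|\bu\|_{L^2}.
\end{equation}
Hence the product rule allows test functions in $W^{1,1}_{loc}([0,\infty);V)$ and $W^{1,1}_{loc}([0,\infty);H^1)$. They may be complex valued.

We recall the bounds behind the existence of such solutions. Extend $\Theta$ to $\mathbb{R}$ with derivative between two positive constants. The potential energy density of Holliday and McIntyre \cite{HM},
\[
P(y,\vartheta)=\int_{\Theta(y)}^\vartheta(\Theta^{-1}(\sigma)-y)\dd\sigma,
\]
is comparable to $\theta^2$ and has material derivative $-\theta w$. The usual approximation and compactness argument (see \cite[Chapter 2]{L}) gives, for $\bu_0\in H$ and $\theta_0\in L^2\cap L^\infty$, a solution with $\|\vartheta(t)\|_{L^\infty}\le\|\vartheta_0\|_{L^\infty}$ and
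\begin{equation}\label{en}
\int_\Omega\Big(\frac{|\bu|^2}2+P\Big)(t)+\nu\int_0^t\|\nabla\bu\|_{L^2}^2\dd\tau\le\int_\Omega\Big(\frac{|\bu|^2}2+P\Big)(0).
\end{equation}
The proof of Theorem \ref{T1} uses only \eqref{M}, \eqref{w1} and \eqref{w2}.

For the other results we need the DiPerna-Lions theory \cite{DL}. It applies to $\bu\in L^2(0,T;V)$ after reflection across the walls, and gives the following. The equation $\p_t\gamma+\bu\cdot\nabla\gamma=0$ has a unique bounded weak solution for bounded data prescribed at $t=0$ or at $t=T$. All $L^p$ norms are conserved. Moreover $C^1$ functions of bounded solutions, and hence their products, are solutions.

We shall also use the standard interpolation inequality
\begin{equation}\label{int}
\|f\|_{H^{-1}}\ls\|f\|_{H^{-s}}^{1/s}\|f\|_{L^2}^{1-1/s}.
\end{equation}

Finally we turn to the expansion in the $\phi_j$. For a sequence $c=(c_j)$ and $\sigma\ge0$ put
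\[
|c|_\sigma^2=\sum_j\lambda_j^{\sigma/2}|c_j|^2,\qquad \Lambda c=(\lambda_jc_j).
\]
Note that $\lambda_j\to0$ and that $|c|_{\sigma'}\ls|c|_\sigma$ for $\sigma\le\sigma'$. A function $f\in L^2(0,1)$ equals $N\sum_jc_j\phi_j$ with $c_j=\int_0^1f\phi_j\dd y$.

\begin{Lemma}\label{Lseq}
{\rm (a)} Let $0\le\sigma\le4$, and let $\ell$ be a linear functional on the span of the $\phi_j$ with $|\ell(\phi)|\le\|\phi\|_{H^\sigma(0,1)}$. Then $|(\ell(\phi_j))_j|_\sigma\ls1$.

{\rm (b)} For $\sigma=5,6$ we have $\|N\sum_jc_j\phi_j\|_{H^{-\sigma}(0,1)}\ls|c|_\sigma$.
\end{Lemma}
{\bf Proof.}
Since $\nu\lambda_j\phi_j''''=N\phi_j$, the bound
\begin{equation}\label{synth}
\Big\|\sum_j\alpha_j\phi_j\Big\|_{H^\sigma(0,1)}^2\ls\sum_j\lambda_j^{-\sigma/2}|\alpha_j|^2
\end{equation}
holds for $\sigma=0$ and $\sigma=4$. By interpolation it holds in between, and (a) follows by duality.

Write $\alpha_j(\psi)=\int_0^1N\psi\phi_j\dd y$. Then $\sum_j|\alpha_j(\psi)|^2\ls\|\psi\|_{L^2}^2$, and $\sum_j\lambda_j^{-1}|\alpha_j(\psi)|^2=\nu\|\psi''\|^2_{L^2}$ for $\psi\in H_0^2(0,1)$. By interpolation, $\sum_j\lambda_j^{-k/2}|\alpha_j(\psi)|^2\ls\|\psi\|^2_{H^k}$ on $H^k_0(0,1)$ for $k=1,2$. Given $\varphi\in H^\sigma_0(0,1)$, apply this to $\psi=\nu\varphi''''/N\in H_0^{\sigma-4}(0,1)$, for which $\alpha_j(\psi)=\lambda_j^{-1}\alpha_j(\varphi)$. We obtain $\sum_j\lambda_j^{-\sigma/2}|\alpha_j(\varphi)|^2\ls\|\varphi\|_{H^\sigma}^2$, which is dual to (b).
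\hfill$\square$

For a sequence depending on $\xi$ and $0<\delta\le\infty$ we set
\[
[c]_\delta=\Big(\int_{|\xi|\le\delta}|c(\xi)|_s^2\dd\xi\Big)^{\frac12}.
\]
By Plancherel's theorem and Lemma \ref{Lseq}(b),
\begin{equation}\label{planch}
\widehat f=N\sum_jc_j(\xi)\phi_j\quad\Longrightarrow\quad\|\Pi_\delta f\|_{H^{-s}}\ls[c]_\delta.
\end{equation}

\section{Decay estimates for the linear long wave equation}
Let $\cL(t)=e^{-t|\xi|^2\Lambda}$ for $t\ge0$ and $\cL(t)=0$ for $t<0$. The wave $\Phi(t)$ has the coefficient sequence $\cL(t)m$. Since $0<\lambda_j\le\lambda_1$,
\begin{equation}\label{smooth}
|\cL(t)c|_{\sigma'}\ls(1+t|\xi|^2)^{-\frac{\sigma'-\sigma}4}|c|_\sigma,\qquad 0\le\sigma\le\sigma'\le6,\quad t\ge0.
\end{equation}
From now on $\eta=1/100$.

\begin{Lemma}\label{Llin}
For $t>0$,
\begin{align}
[\cL(t)f]_\infty&\ls t^{-\frac n4}\sup_\xi|f(\xi)|_3,\label{l1}\\
[\,|\xi|\cL(t)f]_1&\ls t^{-\frac12-\frac n4+\eta}\sup_\xi|f(\xi)|_2.\label{l2}
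\end{align}
If $\sup_\xi|f(\xi)|_3<\infty$ and each $f_j$ is continuous at $\xi=0$, then for each fixed $\tau\ge0$,
\begin{equation}\label{l3}
\lim_{t\to\infty}t^{\frac n4}[\cL(t-\tau)f-\cL(t)f(0)]_\infty=0.
\end{equation}
\end{Lemma}
{\bf Proof.}
Recall that $s=n+4$. By \eqref{smooth}, the first two bounds follow from
\[
\int_{\mathbb{R}^n}(1+t|\xi|^2)^{-\frac{n+1}2}\dd\xi=Ct^{-\frac n2},\qquad
\int_{|\xi|\le1}|\xi|^2(t|\xi|^2)^{-\frac{n+2}2+2\eta}\dd\xi=Ct^{-\frac{n+2}2+2\eta}.
\]
Since $\lambda_j\to0$ and $s>3$, the assumptions for \eqref{l3} imply $|f(\xi)-f(0)|_s\to0$ as $\xi\to0$. Substitute $\xi=\xi'/\sqrt t$ in the square of the expression in \eqref{l3}. The integrand tends to zero for each $\xi'$. For $t\ge2\tau$ it is bounded by $C(1+|\xi'|^2)^{-(n+1)/2}$, so dominated convergence applies.
\hfill$\square$

\begin{Lemma}\label{Lmax}
For fixed $\xi$ let
\[
Z(t)=-|\xi|\Lambda\cL(t)a+\int_0^t|\xi|^2\Lambda\cL(t-\tau)Q(\tau)\dd\tau,\qquad K^2=|a|_3^2+\int_0^\infty|Q|_3^2\dd t.
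\]
Then $\int_0^\infty|Z|_3^2\dd t\ls K^2$ and $\sup_t|Z(t)|_3\ls|\xi|K$.
\end{Lemma}
{\bf Proof.}
The kernel $|\xi|^2\lambda_je^{-|\xi|^2\lambda_jt}$ has norm at most $1$ in $L^1(0,\infty)$ and at most $|\xi|\lambda_1^{1/2}$ in $L^2(0,\infty)$. The function $|\xi|\lambda_je^{-|\xi|^2\lambda_jt}$ has norm at most $\lambda_1^{1/2}$ in $L^2(0,\infty)$ and is bounded by $|\xi|\lambda_1$. Apply Young's convolution inequality to each component and sum over $j$.
\hfill$\square$

\section{Nonlinear stability}
In this section $(\bu,\theta)$ is an arbitrary finite energy solution. We introduce the time averaged velocity
\[
\bar\bu(t)=(\bar u_h,\bar w)(t)=\int_0^te^{\tau-t}\bu(\tau)\dd\tau,\qquad\text{so that}\qquad\bu=\bar\bu+\p_t\bar\bu,
\]
and put
\[
r(t)=\|\nabla\bar\bu(t)\|_{L^2},\qquad D(t)=r(t)+\|\nabla\bu(t)\|_{L^2}.
\]
Since $\bar\bu\in H^1(0,\infty;V)$,
\begin{equation}\label{rD}
\sup_t r(t)+\|D\|_{L^2(0,\infty)}\ls1,\qquad r(0)=0,\qquad \lim_{t\to\infty}r(t)=0.
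\end{equation}

\subsection{The horizontal gradient and the heat flux}
The first lemma controls horizontal frequencies away from zero. An integrability statement of this type for strong solutions in bounded planar domains appears in \cite{JW}.

\begin{Lemma}\label{Lgrad}
The function $\|\nabla_h\theta(t)\|_{H^{-2}}$ belongs to $L^2(0,\infty)$ and tends to zero. Moreover $\|\bu(t)\|_{V'}\to0$, and $\|\bu(t)\|_{L^2}\to0$ if $n=1$.
\end{Lemma}
{\bf Proof.}
Define $\bz(t)\in V$ by $\int_\Omega\nabla\bz:\nabla\bv=\int_\Omega\theta\,\bv\cdot\be$ for all $\bv\in V$. By \eqref{poin} and \eqref{tht}, $\|\nabla\bz\|_{L^2}\ls1$ and $\|\nabla\p_t\bz\|_{L^2}\ls D$. Testing \eqref{w1} with $\bz$ gives
\begin{align*}
\|\nabla\bz\|_{L^2}^2&=\frac{\rm d}{{\rm d}t}\int_\Omega\bu\cdot\bz-\int_\Omega\bu\cdot\p_t\bz+\int_\Omega(\nu\nabla\bu-\bu\otimes\bu):\nabla\bz\\
&\le\frac{\rm d}{{\rm d}t}\int_\Omega\bu\cdot\bz+\frac12\|\nabla\bz\|_{L^2}^2+CD^2.
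\end{align*}
As $\int_\Omega\bu\cdot\bz$ is bounded, we get $\bz\in H^1(0,\infty;V)$, and so $\bz(t)\to0$ in $V$. For $\varphi\in (H_0^2)^n$ the field $(\p_y\varphi,-\nabla_h\cdot\varphi)$ belongs to $V$. Using it in the definition of $\bz$ yields $\|\nabla_h\theta\|_{H^{-2}}\ls\|\nabla\bz\|_{L^2}$, which proves the first assertion.

By \eqref{w1}, $\|\p_t\bu\|_{V'}\ls D+\|\nabla\bz\|_{L^2}+\|\bu\|_{L^4}^2$. Hence $\|\bu\|^2_{V'}$ and its derivative are integrable on $(0,\infty)$, and $\|\bu\|_{V'}\to0$. If $n=1$, Ladyzhenskaya's inequality gives $\|\bu\|_{L^4}^2\ls D$. Then $\p_t\bu\in L^2(0,\infty;V')$, and the same argument applies to $\|\bu\|_{L^2}^2$.
\hfill$\square$

A horizontal Fourier multiplier acts on $H_0^2$ with norm at most the supremum of its symbol. Therefore
\begin{equation}\label{high}
\|(1-\Pi_\delta)\theta\|_{H^{-s}}\ls\|(1-\Pi_\delta)\theta\|_{H^{-2}}\ls\delta^{-1}\|\nabla_h\theta\|_{H^{-2}}.
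\end{equation}

We come to the main estimate.

\begin{Lemma}\label{Lflux}
Let $\phi\in H^3(0,1)$, $|\xi|\le1$ and $\zeta=e^{-i\xi\cdot x}\phi'(y)$. Then
\begin{equation}\label{flux}
\int_\Omega\theta w\zeta=\frac{\rm d}{{\rm d}t}R+F^0+G^0,
\end{equation}
where $R$, $F^0$, $G^0$ are linear in $\phi$, $F^0$ is continuous in $\xi$ for almost every $t$, and
\[
|R|\ls r\|\phi\|_{H^3},\qquad|F^0|\ls D^2\|\phi\|_{H^3},\qquad|G^0|\ls|\xi|\,D\,\|\theta\|_{H^{-1}}\|\phi\|_{H^2}.
\]
In particular, the limit
\begin{equation}\label{totflux}
\lim_{T\to\infty}\int_0^T\!\!\int_\Omega\theta w\phi'=\int_0^\infty F^0|_{\xi=0}\dd t
\end{equation}
exists and is bounded by $C\|\phi\|_{H^3}$.
\end{Lemma}
{\bf Proof.}
For $\bv\in V$ define the $\mathbb{R}^n$-valued function
\[
\Psi[\bv]=\int_0^yv_h\dd y'-(3y^2-2y^3)\int_0^1v_h\dd y'.
\]
Then $\Psi\in H_0^1$, $\p_y\Psi\in H^1$ and $\nabla_h\cdot\Psi=-\bv\cdot\be$. In case (D), $\p_y\Psi$ also vanishes on $\p\Omega$. It follows that
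\[
\Xi[\bv]:=\big(\p_y(\zeta\Psi),\,-\nabla_h\cdot(\zeta\Psi)\big)=\big(\p_y(\zeta\Psi),\ \zeta\,\bv\cdot\be+i\zeta\,\xi\cdot\Psi\big)
\]
belongs to $V$. The second expression shows that no horizontal derivative is lost. Using $\sup_y\|\Psi(\cdot,y)\|_{L^2(\mathbb{R}^n)}\ls\|\bv\|_{L^2}$ for the terms in which all derivatives fall on $\phi$, we find
\begin{equation}\label{Xi}
\|\Xi[\bv]\|_{H^1}\ls\|\phi\|_{H^3}\|\nabla\bv\|_{L^2},\qquad\|\zeta\Psi[\bv]\|_{H^1}\ls\|\phi\|_{H^2}\|\nabla\bv\|_{L^2}.
\end{equation}

From $w=\bar w+\p_t\bar w$ and the definition of $\Xi$,
\[
\int_\Omega\theta w\zeta=\int_\Omega\theta\,\Xi[\bar\bu]\cdot\be-i\xi\cdot\int_\Omega\theta\zeta\Psi[\bar\bu]+\frac{\rm d}{{\rm d}t}\int_\Omega\theta\bar w\zeta-\langle\p_t\theta,\bar w\zeta\rangle.
\]
The field $\Xi[\bar\bu]$ lies in $H^1(0,\infty;V)$ and has time derivative $\Xi[\bu-\bar\bu]$. We may thus use it in \eqref{w1} to rewrite the first term on the right. This gives \eqref{flux} with
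\begin{align*}
R&=\int_\Omega\bu\cdot\Xi[\bar\bu]+\int_\Omega\theta\bar w\zeta,\qquad\qquad G^0=-i\xi\cdot\int_\Omega\theta\zeta\Psi[\bar\bu],\\
F^0&=\int_\Omega(\nu\nabla\bu-\bu\otimes\bu):\nabla\Xi[\bar\bu]-\int_\Omega\bu\cdot\Xi[\bu-\bar\bu]-\langle\p_t\theta,\bar w\zeta\rangle.
\end{align*}
The bounds follow from \eqref{poin}, \eqref{tht} and \eqref{Xi}. For the cubic term we use $\|\bu\|_{L^4}^2\,r\ls D^2$, and for $G^0$ we use $\zeta\Psi\in H^1_0$. Continuity in $\xi$ follows from dominated convergence. Finally, $G^0=0$ at $\xi=0$, and $R$ vanishes at $t=0$ and as $t\to\infty$ by \eqref{rD}. This proves \eqref{totflux}.
\hfill$\square$

\subsection{Integral form of solutions}
For $|\xi|\le1$ put
\begin{align*}
c_j&=\int_0^1\widehat\theta\phi_j\dd y,\qquad a_j=\int_0^1\Big(-\frac{i\xi}{|\xi|}\cdot\widehat u_h\,\phi_j'+|\xi|\widehat w\phi_j\Big)\dd y,\\
b_j&=\int_0^1\big(2\p_y\widehat w\,\phi_j'+|\xi|^2\widehat w\phi_j\big)\dd y,\qquad h_j=\int_\Omega\bu\otimes\bu:\nabla\bv_j,
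\end{align*}
where $\bv_j=e^{-i\xi\cdot x}(-i\xi\phi_j',\,|\xi|^2\phi_j)$. This field is divergence free and satisfies the boundary condition defining $V$. We test \eqref{w2} with $e^{-i\xi\cdot x}\phi_j$ and \eqref{w1} with $\bv_j$. More precisely, we use their integrals in $\xi$ against bounded functions on the unit ball, which are admissible. Using $-i\xi\cdot\widehat u_h=\p_y\widehat w$, we obtain for almost every $\xi$
\begin{gather}
\p_tc_j+\int_0^1N\widehat w\phi_j\dd y=\int_\Omega\theta w\phi_j'e^{-i\xi\cdot x}-i\xi\cdot\int_\Omega\theta u_h\phi_je^{-i\xi\cdot x},\label{cj}\\
|\xi|\p_ta_j+\nu\int_0^1\p_y^2\widehat w\,\phi_j''\dd y+\nu|\xi|^2b_j-h_j=|\xi|^2c_j.\label{aj}
\end{gather}
For almost every $(t,\xi)$ we have $\widehat w\in W$. So \eqref{eig} and \eqref{aj} give
\[
\int_0^1N\widehat w\phi_j\dd y=\lambda_j\big(|\xi|^2c_j-|\xi|\p_ta_j-\nu|\xi|^2b_j+h_j\big).
\]
Let $R$, $F^0$, $G^0$ now denote the sequences given by Lemma \ref{Lflux} for $\phi=\phi_j$, and define
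\begin{gather*}
\rho=R+|\xi|\Lambda a,\qquad Q=\nu b-\rho,\qquad F=F^0-\Lambda h,\\
G_j=G_j^0-i\xi\cdot\int_\Omega\theta u_h\phi_je^{-i\xi\cdot x}.
\end{gather*}
Then \eqref{cj} becomes
\[
(\p_t+|\xi|^2\Lambda)(c-\rho)=F+G+|\xi|^2\Lambda Q.
\]
Since $R(0)=0$, Duhamel's formula yields
\begin{equation}\label{duh}
c=I+J+K\qquad\text{for }|\xi|\le1,
\end{equation}
where
\begin{align*}
I(t)&=\cL(t)c(0)+\int_0^t\cL(t-\tau)F(\tau)\dd\tau,\qquad J(t)=\int_0^t\cL(t-\tau)G(\tau)\dd\tau,\\
K(t)&=\rho(t)-|\xi|\Lambda\cL(t)a(0)+\int_0^t|\xi|^2\Lambda\cL(t-\tau)Q(\tau)\dd\tau.
\end{align*}

\begin{Lemma}\label{Lterms}
For $|\xi|\le1$,
\begin{equation}\label{FG}
|F|_3\ls D^2,\qquad|G|_2\ls|\xi|\,D\,\|\theta\|_{H^{-1}}.
\end{equation}
Each $F_j$ is continuous in $\xi$, and $F=F^0$ at $\xi=0$. Moreover $[K]_1\in L^2(0,\infty)$, and there is a bounded function $\varepsilon(\delta)$, tending to zero as $\delta\to0$, such that
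\begin{equation}\label{K}
[K(t)]_\delta\ls\delta^{\frac n2}r(t)+\delta\|\bu(t)\|_{V'}+\delta\,\varepsilon(\delta),\qquad t\ge0,\quad0<\delta\le1.
\end{equation}
\end{Lemma}
{\bf Proof.}
We apply Lemma \ref{Lseq}(a) repeatedly. Since $H^3(0,1)\subset W^{2,\infty}(0,1)$, we have $|h|_3\ls|\xi|\|\bu\|_{L^2}^2$. For $\phi\in W$ the function $u_h\phi e^{-i\xi\cdot x}$ lies in $H^1_0$, with norm $\ls D\|\phi\|_{H^2}$. Together with Lemma \ref{Lflux}, these facts give the assertions on $F$ and $G$.

Next, $|a|_1+|b|_1\ls\|\widehat\bu(t,\xi,\cdot)\|_{L^2(0,1)}$. Hence
\[
|\rho|_3+|Q|_3\ls r(t)+\|\widehat\bu(t,\xi,\cdot)\|_{L^2(0,1)},
\]
which is square integrable on $(0,\infty)\times\{|\xi|\le1\}$ by \eqref{poin} and \eqref{rD}. Thus
\[
\varepsilon(\delta)^2:=\int_{|\xi|\le\delta}\Big(|a(0)|_3^2+\int_0^\infty|Q|_3^2\dd t\Big)\dd\xi
\]
is finite and tends to zero with $\delta$. Lemma \ref{Lmax} gives $[K]_1\in L^2(0,\infty)$ and $[(K-\rho)(t)]_\delta\ls\delta\varepsilon(\delta)$.

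It remains to bound $[\rho]_\delta$. By \eqref{synth} and Plancherel's theorem, a field of the form $\int_{|\xi|\le1}\sum_j\alpha_j(\xi)|\xi|^{-1}\bv_j\dd\xi$ has squared $V$ norm $\ls\int\sum_j\lambda_j^{-1}|\alpha_j|^2\dd\xi$. Its pairing with $\bu$ is $\int\sum_j\alpha_ja_j\dd\xi$. By duality, $\int_{|\xi|\le1}|a|_2^2\dd\xi\ls\|\bu\|_{V'}^2$. Since $|R|_3\ls r$, we conclude that $[\rho]_\delta\ls\delta^{n/2}r+\delta\|\bu\|_{V'}$.
\hfill$\square$

\subsection{Proof of Theorem \ref{T1}}
\emph{Proof of} (i). By \eqref{FG} and \eqref{rD}, $|I(t)|_s\ls|c(0)|_0+1$. Since $s\ge5$, \eqref{smooth} and the Cauchy-Schwarz inequality give
\[
|J(t)|_s\ls\int_0^t|\xi|\big(1+(t-\tau)|\xi|^2\big)^{-\frac34}D(\tau)\dd\tau\ls\|D\|_{L^2(0,\infty)}\ls1.
\]
With \eqref{planch}, \eqref{duh} and \eqref{K} we obtain
\[
\sup_{t\ge0}\|\Pi_\delta\theta(t)\|_{H^{-s}}\ls\|\Pi_\delta\theta_0\|_{L^2}+\delta^{\frac n2}+\delta\varepsilon(\delta)\longrightarrow0\qquad(\delta\to0).
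\]
For fixed $\delta$, the remaining frequencies tend to zero as $t\to\infty$ by \eqref{high} and Lemma \ref{Lgrad}. So $\|\theta(t)\|_{H^{-s}}\to0$, and \eqref{int} gives convergence in $H^{-1}$. The statements on $\bu$ are part of Lemma \ref{Lgrad}.

\smallskip
\emph{Proof of} (ii). Since $\theta_0\in L^1$, each $c_j(0,\xi)$ is continuous in $\xi$, and $|c(0,\xi)|_3\ls\|\theta_0\|_{L^1}$ by Lemma \ref{Lseq}(a). By \eqref{totflux} the limits \eqref{mass} exist, and
\[
m=c(0,0)+\int_0^\infty F(\tau,0)\dd\tau,\qquad|m-c(0,0)|_3\ls1.
\]
In particular $|m|_3<\infty$, and $\|\Phi(t)\|_{H^{-s}}\ls t^{-n/4}|m|_3$ by \eqref{l1}.

Extend $c(0,\cdot)$, $F$ and $I$ by zero to $|\xi|>1$. Then
\begin{equation}\label{Im}
I(t)-\cL(t)m=\cL(t)\big(c(0,\xi)-c(0,0)\big)+\int_0^\infty X(t,\tau)\dd\tau,
\end{equation}
where $X(t,\tau)=\cL(t-\tau)F(\tau,\xi)-\cL(t)F(\tau,0)$. By \eqref{l1} and \eqref{FG}, the quantity
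\[
T^{\frac n4-1}\int_0^T[X(t,\tau)]_\infty\dd t
\]
is at most $CD(\tau)^2$ for all $T$. By \eqref{l3} it tends to zero as $T\to\infty$, for almost every $\tau$. The first term in \eqref{Im} is treated in the same way. Dominated convergence in $\tau$ now gives
\begin{equation}\label{Iest}
\int_0^T[I(t)-\cL(t)m]_\infty\dd t=o(T^{1-\frac n4}).
\end{equation}

Any $f\in L^2(0,\infty)$ satisfies $\int_0^T|f|\dd t=o(T^{1/2})$. Hence, by Lemmas \ref{Lgrad} and \ref{Lterms},
\begin{equation}\label{Kest}
\int_0^T\big([K]_1+\|\nabla_h\theta\|_{H^{-2}}\big)\dd t=o(T^{\frac12}),
\end{equation}
and $\frac12\le1-\frac n4$. To $J$ we apply \eqref{l2} and \eqref{FG}, noting that the exponent in \eqref{l2} exceeds $-1$. Combining this with \eqref{planch}, \eqref{high}, \eqref{Iest} and \eqref{Kest}, we arrive at
\begin{equation}\label{boot}
\int_0^T\|\theta-\Phi\|_{H^{-s}}\dd t\le o(T^{1-\frac n4})+CT^{\frac12-\frac n4+\eta}\int_0^TD\,\|\theta\|_{H^{-1}}\dd t.
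\end{equation}

We use \eqref{boot} twice. First, $\|\theta\|_{H^{-1}}\ls1$ gives $\int_0^T\|\theta\|_{H^{-s}}\dd t=O(T^{1-n/4+\eta})$. By \eqref{int} and H\"older's inequality, it follows that
\begin{equation}\label{gain}
\int_0^TD\,\|\theta\|_{H^{-1}}\dd t\ls\Big(\int_0^T\|\theta\|_{H^{-s}}^{2/s}\dd t\Big)^{\frac12}=O(T^{\frac12-\kappa}),\qquad\kappa=\frac{n/4-\eta}{n+4}>\eta.
\end{equation}
Inserting \eqref{gain} into \eqref{boot} proves the second estimate in \eqref{rate}. The first follows from it and the bound on $\Phi$.

\smallskip
\emph{Proof of} (iii). Let $\delta=A/\sqrt t$, with $t$ so large that $\delta\le1$. We have $t^{n/4}[X(t,\tau)]_\delta\ls A^{n/2}D(\tau)^2$. Thus \eqref{Im}, \eqref{l3} and dominated convergence give $[I(t)-\cL(t)m]_\delta=o(t^{-n/4})$. By \eqref{FG},
\[
[J(t)]_\delta\ls\delta^{1+\frac n2}\int_0^tD\dd\tau=o(t^{-\frac n4}).
\]
By \eqref{K}, \eqref{rD} and Lemma \ref{Lgrad}, $[K(t)]_\delta=o(t^{-n/4})$ as well. This proves the first assertion.

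Suppose that $m\ne0$. Since $|m|_3<\infty$, the function $N\sum_j\lambda_jm_j\phi_j$ is a nonzero element of $L^2(0,1)$. Choose $\varphi\in C_c^\infty(0,1)$ that is not orthogonal to it, and put
\[
g(\sigma)=\sum_je^{-\sigma\lambda_j}m_j\int_0^1N\phi_j\varphi\dd y.
\]
The series converges absolutely by the proof of Lemma \ref{Lseq}(b), and $g'(0)\ne0$. The pairing of $\Phi(t)$ with $\varphi$ in the variable $y$ has Fourier transform $g(t|\xi|^2)$. Its $L^2$ norm on $\{|\xi|\le t^{-1/2}\}$ is therefore a positive multiple of $t^{-n/4}$. On the other hand, for any $f\in H^{-s}$ and $\delta\le1$,
\[
\Big\|\int_0^1\Pi_\delta f\,\varphi\dd y\Big\|_{L^2(\mathbb{R}^n)}\le C_\varphi\|f\|_{H^{-s}}.
\]
The lower bound follows from the first assertion with $A=1$.

\smallskip
\emph{Proof of} (iv). By Lemma \ref{Lseq}(b) and \eqref{high}, the supremum in (iv) is at most
\[
C_\varphi\Big(\int_{|\xi|\le1}|c|_6\dd\xi+\|\nabla_h\theta\|_{H^{-2}}\Big).
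\]
For $n=1$, \eqref{smooth} gives
\[
\int_{\mathbb{R}}|\cL(t)f|_6\dd\xi\ls t^{-\frac12}\sup_\xi|f|_3,\qquad\int_{|\xi|\le1}|\xi|\,|\cL(t)f|_6\dd\xi\ls t^{-1+\eta}\sup_\xi|f|_2.
\]
After integration over $(0,T)$, the term $I$ contributes $O(T^{1/2})$ by \eqref{FG}. The term $J$ contributes $O(T^{\eta+1/2-\kappa})$ by \eqref{gain}. The remaining terms contribute $o(T^{1/2})$ by \eqref{Kest}. The proof of Theorem \ref{T1} is complete.
\hfill$\square$

\subsection{Proof of Corollary \ref{C}}
The transported temperature stays in $[\Theta(0),\Theta(1)]$. For $\phi\in H^3(0,1)$ let
\[
P_\phi(y,\vartheta)=\int_{\Theta(y)}^\vartheta\big(\phi(\Theta^{-1}(\sigma))-\phi(y)\big)\dd\sigma=\int_y^{\Theta^{-1}(\vartheta)}\phi'(z)(\vartheta-\Theta(z))\dd z.
\]
By Fubini's theorem, $\int_\Omega P_\phi=\int_0^1\phi'(z)E(t,z)\dd z$. The choice $\phi(z)=z$ shows that $\int_0^1E\dd z=\int_\Omega P$ is comparable to $\|\theta\|_{L^2}^2$.

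The derivative of $P_\phi$ in $y$ at fixed $\vartheta$ is $-\theta\phi'$. By renormalization,
\[
\p_tP_\phi+\nabla\cdot(P_\phi\bu)=-\theta w\phi'.
\]
Since $|P_\phi|\le C_\phi\theta^2$, we may integrate over $(0,t)\times\Omega$ and obtain
\[
\int_0^1\phi'(z)E(t,z)\dd z=\int_\Omega P_\phi(y,\vartheta_0)-\int_0^t\!\!\int_\Omega\theta w\phi'.
\]
The right side converges as $t\to\infty$ by \eqref{totflux}. The measures $E\dd z$ are nonnegative and bounded, and the functions $\phi'$ are dense in $C([0,1])$. Hence $E\dd z$ has a weak limit $\mu$, whose total mass is $\lim_{t\to\infty}\int_\Omega P$. This gives the criterion for convergence in $L^2$. Taking $\phi=\phi_j$ and using \eqref{mass} gives \eqref{defect}.
\hfill$\square$

\section{Absence of decay rates without time averaging}
In this section $n=1$ and $\bu_0\in V$ is fixed. The velocity of a finite energy solution solves the planar Navier-Stokes equations with a force in $L^\infty(0,\infty;L^2)$. By the classical theory (see \cite[Chapter V]{So}, and use reflection in case (S)),
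\begin{equation}\label{reg}
\bu\in L^2(0,T;H^2)\cap H^1(0,T;L^2)\qquad\text{for all }T<\infty,
\end{equation}
with bounds depending only on $\nu$, $T$, $M$ and $\bu_0$.

\subsection{Uniqueness and weak continuity}
\begin{Lemma}\label{Luniq}
For $\theta_0\in L^2\cap L^\infty$ the finite energy solution is unique. Let $\theta_0^l$ be bounded in $L^\infty$ and converge weakly in $L^2$ to $\theta_0$. Then $(\bu^l,\theta^l)(t)\rightharpoonup(\bu,\theta)(t)$ in $L^2$ for each $t$, and $\bu^l\to\bu$ in $L^2_{loc}([0,\infty)\times\overline\Omega)$.
\end{Lemma}
{\bf Proof.}
We use Yudovich's argument, as adapted to Boussinesq systems in \cite{LLT}. For two solutions with the same data put $\bv=\bu_1-\bu_2$, and solve $-\Delta\psi=\theta_1-\theta_2$ with $\psi\in H_0^1$. By elliptic regularity $\nabla\psi$ is bounded. From \eqref{w1}, \eqref{w2} and integration by parts,
\begin{gather*}
\frac12\frac{\rm d}{{\rm d}t}\|\nabla\psi\|_{L^2}^2=\int_\Omega\nabla\bu_1:\nabla\psi\otimes\nabla\psi+\int_\Omega(\Theta+\theta_2)\,\bv\cdot\nabla\psi,\\
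\frac12\frac{\rm d}{{\rm d}t}\|\bv\|_{L^2}^2+\nu\|\nabla\bv\|_{L^2}^2\le\|\nabla\bu_1\|_{L^2}\|\bv\|_{L^4}^2+\|\nabla\psi\|_{L^2}\|\nabla\bv\|_{L^2}.
\end{gather*}
We use Ladyzhenskaya's inequality and the bound $\|\nabla\bu_1\|_{L^p}\le Cp\|\bu_1\|_{H^2}$ for $p\ge2$. The bounded function $Y=\|\bv\|_{L^2}^2+\|\nabla\psi\|_{L^2}^2$ then satisfies
\[
Y'\le Cp\,(1+\|\bu_1\|_{H^2}^2)\,Y^{1-1/p},\qquad Y(0)=0,
\]
with $C$ independent of $p$. Hence $Y(t)\le\big(C\int_0^t(1+\|\bu_1\|_{H^2}^2)\dd\tau\big)^p$. Letting $p\to\infty$ gives $Y=0$ for small $t$. Iteration and \eqref{reg} give $Y\equiv0$.

By uniqueness, the solutions $(\bu^l,\theta^l)$ are those described in Section \ref{sec2}. So \eqref{M} and \eqref{reg} hold uniformly in $l$. By \eqref{tht} and the theorems of Rellich and Arzel\`a-Ascoli, each subsequence has a further subsequence converging in the stated sense. The limit is a finite energy solution with data $(\bu_0,\theta_0)$, and is therefore $(\bu,\theta)$.
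\hfill$\square$

\subsection{Prescribing the temperature at a late time}
\begin{Proposition}\label{Prep}
Let $\theta_0\in\mathcal X$, let $B\subset\Omega$ be a disc, and let $T>0$. There is $\tilde\theta_0\in\mathcal X$, equal to $\theta_0$ outside a set of measure $|B|$, whose solution satisfies
\[
\tilde\theta(T)=\Theta(0)-\Theta\qquad\text{on }B.
\]
\end{Proposition}
{\bf Proof.}
We cool the particles that will occupy $B$ at time $T$. Which particles these are depends on the cooling, so we look for a fixed point. The set
\[
\mathcal K=\Big\{g\in L^2:\ 0\le g\le1,\ \int_\Omega g\le|B|\Big\}
\]
is convex, and it is compact and metrizable in the weak topology of $L^2$. For $g\in\mathcal K$ let $(\bu^g,\theta^g)$ be the solution with initial temperature perturbation
\[
\theta_0^g=(1-g)\theta_0+g\,(\Theta(0)-\Theta)\in\mathcal X.
\]
Let $\gamma^g$ solve
\[
\p_t\gamma^g+\bu^g\cdot\nabla\gamma^g=0\quad\text{on }(0,T),\qquad\gamma^g(T)=\mathbf 1_B,
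\]
and set $\Gamma(g)=\gamma^g(0)$. By renormalization and uniqueness, $(\gamma^g)^2=\gamma^g$. So $\Gamma(g)$ is the indicator function of a set of measure $|B|$, and $\Gamma$ maps $\mathcal K$ into itself.

Suppose that $g_l\rightharpoonup g$ in $\mathcal K$. By Lemma \ref{Luniq}, $\bu^{g_l}\to\bu^g$ in $L^2_{loc}$. The functions $\gamma^{g_l}$ are bounded in $L^2\cap L^\infty$ and equicontinuous in time with values in $(H^1)'$. Each of their limit points solves the final value problem for $\bu^g$, and so equals $\gamma^g$. Thus $\Gamma$ is weakly continuous. By the Schauder-Tychonoff theorem it has a fixed point $g$.

This $g$ is the indicator function of a set of measure $|B|$. The product $\gamma^g\,(\Theta+\theta^g-\Theta(0))$ solves the transport equation, and its initial value is $g(1-g)(\Theta+\theta_0-\Theta(0))=0$. It therefore vanishes at time $T$, and $\tilde\theta_0=\theta_0^g$ has the required properties.
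\hfill$\square$

\subsection{Proof of Theorem \ref{T2}}
For $L\in\mathbb{N}$ define
\begin{align*}
\mathcal A_L&=\{\theta_0\in\mathcal X:\ \|\theta(t)\|_{H^{-s}}\le L\omega(t)\text{ for all }t\ge L\},\\
\mathcal B_L&=\{\theta_0\in\mathcal X:\ \|\bu(t)\|_{L^2}\le L\omega(t)\text{ for all }t\ge L\}.
\end{align*}
The exceptional set in the theorem is the union of these sets. They are closed by Lemma \ref{Luniq} and weak lower semicontinuity of the norms. It suffices to show that they have empty interior.

Suppose that one of them contains a neighbourhood of some $\theta_0$. The data given by Proposition \ref{Prep} satisfy $\|\tilde\theta_0-\theta_0\|_{L^1}\le(\Theta(1)-\Theta(0))|B|$. Fix $B$ so small that they lie in this neighbourhood for every $T$. The corresponding solutions $(\bu^T,\theta^T)$ satisfy \eqref{M} uniformly in $T$, by \eqref{en}. Let $\theta^*\in L^2$ be a weak limit point of $\theta^T(T)$ as $T\to\infty$. Then $\theta^*=\Theta(0)-\Theta<0$ on $B$.

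For $\mathcal A_L$ this contradicts $\|\theta^T(T)\|_{H^{-s}}\le L\omega(T)\to0$.

For $\mathcal B_L$, take $\bv=(\p_y\varphi,-\p_x\varphi)$ with $\varphi\in C_c^\infty(\Omega)$ and integrate \eqref{w1} over $(T,T+1)$. Moving both derivatives in the viscous term onto $\bv$ and using \eqref{tht}, we get
\[
\Big|\int_\Omega\theta^T(T)\,\p_x\varphi\Big|\le C_\varphi\sup_{T\le t\le T+1}\|\bu^T(t)\|_{L^2}\longrightarrow0.
\]
Hence $\p_x\theta^*=0$. Since $\theta^*\in L^2(\Omega)$, this forces $\theta^*=0$, which is again a contradiction.
\hfill$\square$

\section{Conclusions}
After coarse-graining, the decay of the temperature found in \cite{DS1} for small smooth data is a property of all finite energy solutions with integrable data. It holds for every profile satisfying \eqref{prof}, for no-slip walls and in three dimensions. The nonlinearity enters the leading term only through the masses $m_j$. Both a weak norm and a time average are needed for a statement of this generality, but we do not claim that the index $s=n+4$ is optimal.

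Two questions are not settled here. We have not proved or disproved that $\theta(t)\to0$ in $L^2$ for all data in $\mathcal X$. This is the analogue in the strip of the problem of convergence to the monotone rearrangement raised in \cite{DWZZ}, and by Corollary \ref{C} it is equivalent to $\mu=0$. We have also left out slip walls in three dimensions, where \eqref{poin} fails for the vertically averaged flow.

\begin{thebibliography}{99}
\bibitem{DGL} A.-L. Dalibard, J. Guillod, A. Leblond, Long-time behavior of the Stokes-transport system in a channel, arXiv:2306.00780.
\bibitem{DL} R. J. DiPerna, P.-L. Lions, Ordinary differential equations, transport theory and Sobolev spaces, Invent. Math. 98 (1989), 511--547.
\bibitem{DOR} C. R. Doering, F. Otto, M. G. Reznikoff, Bounds on vertical heat transport for infinite-Prandtl-number Rayleigh-B\'enard convection, J. Fluid Mech. 560 (2006), 229--241.
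\bibitem{DWZZ} C. R. Doering, J. Wu, K. Zhao, X. Zheng, Long time behavior of the two-dimensional Boussinesq equations without buoyancy diffusion, Phys. D 376/377 (2018), 144--159.
\bibitem{DS1} L. Dong, Y. Sun, Asymptotic stability of the 2D Boussinesq equations without thermal conduction, arXiv:2107.10077.
\bibitem{DS2} L. Dong, Y. Sun, On asymptotic stability of the 3D Boussinesq equations without thermal conduction, arXiv:2107.10082.
\bibitem{HM} D. Holliday, M. E. McIntyre, On potential energy density in an incompressible, stratified fluid, J. Fluid Mech. 107 (1981), 221--225.
\bibitem{JZ} F. Jiang, X. Zheng, Stability of monotonically non-increasing density profiles of gravity-driven non-homogeneous viscous fluids, arXiv:2612.22301.
\bibitem{JW} S. Jiang, Q. Wang, Relaxation to hydrostatic equilibria for two-dimensional inhomogeneous incompressible viscous flows under a conservative force, arXiv:2512.19281.
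\bibitem{KMZ} I. Kukavica, D. Massatt, M. Ziane, Asymptotic properties of the Boussinesq equations with Dirichlet boundary conditions, arXiv:2109.14672.
\bibitem{LLT} A. Larios, E. Lunasin, E. S. Titi, Global well-posedness for the 2D Boussinesq system with anisotropic viscosity and without heat diffusion, J. Differential Equations 255 (2013), 2636--2654.
\bibitem{L} P.-L. Lions, Mathematical Topics in Fluid Mechanics, Vol. 1, Oxford University Press, 1996.
\bibitem{P} J. Park, Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure, arXiv:2403.14187.
\bibitem{S} M. E. Schonbek, $L^2$ decay for weak solutions of the Navier-Stokes equations, Arch. Rational Mech. Anal. 88 (1985), 209--222.
\bibitem{So} H. Sohr, The Navier-Stokes Equations. An Elementary Functional Analytic Approach, Birkh\"auser, 2001.
\bibitem{W} M. Wiegner, Decay results for weak solutions of the Navier-Stokes equations on $\mathbb{R}^n$, J. London Math. Soc. 35 (1987), 303--313.
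\end{thebibliography}

\end{document}
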